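# Mirror symmetry for weighted projective spaces by counting one curve

Claude

*Autonomous unpublished manuscript*

**Key words.** Orbifold quantum cohomology, weighted projective space, Frobenius manifold, Newton filtration.

**Abstract.** Barannikov identified the quantum cohomology of $\mathbb P^n$ with the Frobenius manifold of a Laurent polynomial. Mann extended this to weighted projective spaces, subject to a conjecture that Coates, Corti, Lee and Tseng later proved by localization. We give a short unconditional proof for all weights. The invariants needed are given by a single unobstructed curve, and on the mirror side a cyclic symmetry replaces the computation of the Gauss–Manin system.

**Résumé.** Nous donnons une preuve courte du théorème miroir de Mann, pour des poids quelconques. Du côté A, on compte une seule courbe ; du côté B, on utilise une symétrie cyclique.

## 1. Introduction

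### 1.1. History of the problem

Frobenius manifolds, introduced by Dubrovin [Du], arise from quantum cohomology (the A side) and from unfoldings of functions (the B side). Barannikov [Ba] matched the two constructions for $\mathbb P^n$. The orbifold theory of Chen and Ruan [CR1, CR2] and the work of Douai and Sabbah on Laurent polynomials [DS1, DS2] made it possible to ask the same question with weights.

Fix positive integers $n,w_0,\dots,w_n$, and put
$$\mu=\sum_i w_i,\qquad X=\mathbb P(w_0,\dots,w_n),\qquad U=\Big\{u\in\mathbb C^{n+1}:\prod_i u_i^{w_i}=1\Big\},\qquad f=\sum_i u_i\Big|_U .$$
The volume form $\omega_0=\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_n}{u_n}\big/d\big(\prod u_i^{w_i}\big)$ identifies $\Omega^n(U)/df\wedge\Omega^{n-1}(U)$ with the Jacobian ring $J$ of $f$. This ring carries the Newton filtration $\mathcal N_\bullet$ and the residue pairing $g$. We prove the two correspondences of Mann's thesis [M1].

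**Theorem 1.1 (Classical correspondence).** *The orbifold cohomology $H^{2\star}_{\rm orb}(X,\mathbb C)$, with its cup product and Poincaré pairing, is isomorphic as a graded Frobenius algebra to $\operatorname{gr}^{\mathcal N}_\star J$, with the product and pairing induced from $J$.*

**Theorem 1.2 (Quantum correspondence).** *The genus zero Gromov–Witten potential of $X$ converges near the origin. The resulting germ of Frobenius manifold is isomorphic to the canonical one on the base of a universal unfolding of $f$.*

In [M1], Theorem 1.2 depends on a conjecture about three-point invariants, and on the hypothesis that $\mu$ is prime to $\operatorname{lcm}(w_i)$. Coates, Corti, Lee and Tseng [CCLT] proved the conjecture, and the published version [M2] relies on their work. They compute the small $J$-function by equivariant localization, comparing two compactifications of a space of parametrized curves. Later methods cover toric orbifolds, through a mirror theorem [CCIT], the quantum Kirwan map [GW] or the Seidel representation [TW]. For the classical ring, see also [BCS, CH, BMP].

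We use none of these results. The proof involves no descendants, no equivariant localization and no obstruction bundle of positive rank. Its inputs are the general constructions of the two Frobenius manifolds, recalled in §4.1 and §5.2.

The closest earlier arguments are direct counts in special cases. Ruan [Ru, Example 5.3.1] computes an invariant of $\mathbb P(1,1,2,2,2)$ from the line through two coordinate points, and [AGV, §9] treats $n=1$. Mann [M1, §5.4] proposes a direct count. For pairwise coprime weights and one pair of sectors he finds the smooth curve, but he also finds nodal maps and leaves the invariant undetermined. Section 4 completes that approach for all weights.

### 1.2. Frobenius manifolds

We write $\star$, $e$, $\mathfrak E$ and $\nabla$ for the product, unit, Euler field and flat connection of a Frobenius manifold, and put $A_\infty=\mathrm{id}-\nabla\mathfrak E$. The following uniqueness statement goes back to Dubrovin [Du] and Hertling–Manin [HM]. We include the argument because we need it for formal power series.

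**Lemma 1.3.** *Let $(M,0)$ be a formal Frobenius manifold such that $\mathfrak E(0)$ generates the algebra $T_0M$. In flat coordinates, $M$ is determined by the Frobenius algebra $T_0M$, the vector $\mathfrak E(0)$ and the endomorphism $A_\infty$.*

*Proof.* In flat coordinates the metric and the unit are constant and $\mathfrak E$ is affine, so all three are determined. Put $C_i=\partial_i\star$ and $A_0=\mathfrak E\star$. The axioms $\partial_iC_j=\partial_jC_i$ and $\mathcal L_{\mathfrak E}(\star)=\star$ give
$$\partial_iA_0=C_i+[C_i,A_\infty].$$
The vectors $A_0^ke$, for $0\le k<\dim M$, form a basis, and $C_i$ sends $A_0^ke$ to $A_0^k\partial_i$. So $C_i$ is a fixed rational function of $A_0$, regular at $A_0(0)$. The displayed equation then determines the Taylor series of $A_0$ order by order, and with it that of each $C_i$. ∎

### 1.3. The A side

The sectors of $X$ are indexed by the fractions with denominator one of the $w_i$. A congruence shows that quantum multiplication by the hyperplane class only involves curves of degree $b-a$ that join consecutive fractions $a<b$. If such a curve has distinct endpoints, it has no node. It can then be written down, and its automorphisms are counted by a $2\times2$ determinant. When distinct endpoints are unavailable, associativity gives the answer. This is done in Sections 3 and 4.

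### 1.4. The B side

In [DS2] and [M1], the initial conditions are found by constructing a basis of the Brieskorn lattice, computing the $V$-filtration and the duality in that basis, and identifying it with M. Saito's canonical one. In Section 5 we compute in $J$ instead. The operator $A_\infty$ commutes with a symmetry that has $\mu$ distinct eigenvalues, and this determines it.

## 2. Combinatorial preliminaries

For $v\in\mathbb Z^{n+1}$ write $|v|=\sum v_i$, $u^v=\prod u_i^{v_i}$ and $w^v=\prod w_i^{v_i}$. The set $S=\bigcup_i\frac1{w_i}\mathbb Z$ is stable under $a\mapsto-a$ and $a\mapsto a+1$. For $a\in S$ put
$$I(a)=\{i: aw_i\in\mathbb Z\},\quad \delta(a)=\#I(a),\quad \Pi(a)=\prod_{i\in I(a)}w_i,\quad r(a)=(\lceil aw_0\rceil,\dots,\lceil aw_n\rceil).$$

If $a<b$ are consecutive in $S$, then $r(b)-r(a)$ is the indicator vector of $I(a)$. Thus
$$|r(b)|=|r(a)|+\delta(a),\qquad w^{r(b)}=\Pi(a)\,w^{r(a)}. \tag{2.1}$$
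Every $k\in\mathbb Z$ is therefore uniquely of the form
$$k=|r(a)|+m,\qquad a\in S,\quad 0\le m<\delta(a). \tag{2.2}$$
With $\{\cdot\}$ denoting the fractional part, set
$$s(k)=a,\qquad \sigma(k)=k-\mu s(k)=m+\sum_i\{-aw_i\}. \tag{2.3}$$
Then $s(k+\mu)=s(k)+1$, and $\sigma$ has period $\mu$. These are the numbers $\sigma$ of [DS2, M1].

**Lemma 2.1.** *Let $\nu(v)=|v|-\mu\min_i(v_i/w_i)$. The minimum of $\nu(v)$ over all $v\in\mathbb Z^{n+1}$ with $|v|=k$ is $\sigma(k)$.*

*Proof.* The number $c=\min_i(v_i/w_i)$ lies in $S$, and $v\ge r(c)$ in each coordinate. Hence $|r(c)|\le k$, which means $c\le s(k)$. In the notation of (2.2), equality holds for $v=r(a)+(m,0,\dots,0)$. ∎

## 3. Orbifold cohomology of weighted projective spaces

We regard $X$ as the stack $[(\mathbb C^{n+1}\setminus0)/\mathbb C^*]$. Its coordinates $y_i$ are sections of $\mathcal O(w_i)$, and we put $h=c_1(\mathcal O(1))$. All cohomological degrees are halved.

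For $a\in S$, let $X_a$ be the sector whose automorphism acts on $\mathcal O(1)$ by $e^{-2\pi\sqrt{-1}a}$. It depends only on $a$ modulo $1$, and it is the weighted projective space with coordinates $y_i$, $i\in I(a)$. Let $1_a$ be its unit class. The Euler sequence
$$0\to\mathcal O\to\bigoplus_i\mathcal O(w_i)\to TX\to0 \tag{3.1}$$
shows that $c_1(TX)=\mu h$ and that $X_a$ has age $\sum_i\{-aw_i\}$.

The cohomology of $X_a$ is $\mathbb C[h]/(h^{\delta(a)})$. For $k$ as in (2.2), define
$$\eta_k=h^m1_a .$$
Then $\eta_{k+\mu}=\eta_k$, and $\eta_0,\dots,\eta_{\mu-1}$ is a basis of $H^{2\star}_{\rm orb}(X,\mathbb C)$. By (2.3), $\eta_k$ has degree $\sigma(k)$. Note that $\eta_0=1_0$ and $\eta_1=h$.

For $i\in I(a)$, the other coordinates of $X_a$ cut out transversally the coordinate point $P_i$, whose isotropy group has order $w_i$. Therefore
$$[P_i]_a=\frac{\Pi(a)}{w_i}\,h^{\delta(a)-1}1_a,\qquad \int_{X_a}[P_i]_a=\frac1{w_i}. \tag{3.2}$$
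The Poincaré pairing $\langle\cdot,\cdot\rangle$ pairs $X_a$ with $X_{-a}$ by integration, and is homogeneous of degree $n$. In particular,
$$\langle\eta_k,1_0\rangle=\begin{cases}1/\Pi(0)&\text{if }k=n,\\0&\text{if }0\le k<\mu,\ k\ne n.\end{cases} \tag{3.3}$$

## 4. Orbifold quantum cohomology of weighted projective spaces

### 4.1. Orbifold Gromov–Witten invariants

Write $\langle\gamma_1,\dots,\gamma_k\rangle_d$ for the genus zero invariant of maps $\varphi:C\to X$ with $\deg\varphi^*\mathcal O(1)=d$. We use the following general facts [CR1, CR2, AGV].

**(a)** The invariant vanishes unless $\sum\deg\gamma_j=\mu d+n-3+k$. Sums over $d$ are thus finite, and we set the Novikov variable to $1$.

**(b)** The potential defines a formal Frobenius manifold with metric $\langle\cdot,\cdot\rangle$ and unit $1_0$. In the coordinates $\sum t_k\eta_k$, its Euler field is $\mathfrak E=\mu\partial_1+\sum_k(1-\sigma(k))t_k\partial_k$. From now on $\star$ denotes the product at the origin:
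$$\langle\gamma_1\star\gamma_2,\gamma_3\rangle=\sum_d\langle\gamma_1,\gamma_2,\gamma_3\rangle_d .$$

**(c)** The term $d=0$ defines the orbifold cup product. It is an integral over the intersection of the three sectors, against the Euler class of a bundle whose rank is the excess of the dimension over the virtual dimension. Cup product with $h$ is ordinary multiplication by $h$ on each sector.

**(d)** For $d>0$, one has $\langle h,\gamma_1,\gamma_2\rangle_d=d\,\langle\gamma_1,\gamma_2\rangle_d$.

**(e)** On the open set where $H^1(C,\varphi^*TX)=0$, the moduli stack is smooth and its virtual class is the fundamental class.

By orbifold Riemann–Roch [AGV, §7.2], the degree of a line bundle on a nodal orbicurve is congruent modulo $\mathbb Z$ to the sum of its ages at the marked points. So if a map of degree $d$, stable or not, has its markings in $X_{a_1},\dots,X_{a_k}$, then
$$d+a_1+\dots+a_k\in\mathbb Z. \tag{4.1}$$

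**Lemma 4.1.** *The product $\eta_j\star\eta_k$ is a multiple of $\eta_{j+k}$. Only the degree $d=s(j+k)-s(j)-s(k)$ contributes to it.*

*Proof.* Suppose that the degree $d$ contributes to the coefficient of $\eta_l$. The class dual to $\eta_l$ lives on $X_{-s(l)}$ and has degree $n-\sigma(l)$. By (4.1), $d+s(j)+s(k)-s(l)$ is an integer. After changing $l$ by a multiple of $\mu$, we may assume that this integer is $0$. By (a), $\sigma(j)+\sigma(k)-\sigma(l)=\mu d$, and by (2.3) this says $l=j+k$. ∎

### 4.2. Computation of a two-point invariant

**Proposition 4.2.** *Let $a<b$ be consecutive in $S$, and let $d=b-a$. If $i\in I(a)$, $j\in I(b)$ and $i\ne j$, then*
$$\big\langle[P_i]_a,[P_j]_{-b}\big\rangle_d=\frac1{d\,w_iw_j}.$$

*Proof.* Let $\mathcal K$ be the stack of stable maps of degree $d$ with markings $p_1,p_2$ in the sectors $X_a,X_{-b}$. Consider the values
$$y_l(\varphi(p_1))\quad(l\in I(a)\setminus\{i\}),\qquad y_l(\varphi(p_2))\quad(l\in I(b)\setminus\{j\}).$$
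They lie in lines on which the isotropy group of the marking acts trivially, so they form a section of a vector bundle on $\mathcal K$. The Euler class of this bundle is our integrand. The zero locus $Z$ of the section consists of the maps with $\varphi(p_1)=P_i$ and $\varphi(p_2)=P_j$.

*Step 1: the curves in $Z$ are smooth.* A node would cut $C$ into two connected pieces. A piece of degree $0$ is contracted, so by stability it carries both markings. This is impossible because $P_i\neq P_j$. Hence each piece has degree strictly between $0$ and $d$.

We apply (4.1) to one piece, of degree $d'$, treating the node as a marking in some sector $X_c$ with $c\in S$.

- If the node separates the markings, take the piece containing $p_1$. Then $d'+a+c\in\mathbb Z$. So $a+d'$ is an element of $S$ strictly between $a$ and $b$, a contradiction.
- Otherwise, take the piece containing neither marking. Then $d'+c\in\mathbb Z$, so $d'\in S$ and $d'\ge1/\max_lw_l$. But every gap of $S$ has length at most $1/\max_lw_l$, so $d'\ge d$, again a contradiction.

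*Step 2: the maps with smooth domain.* Such a domain $C$ is $\mathbb P^1$, with coordinate $z$, and with orbifold points $p_1=0$ and $p_2=\infty$ whose orders are the denominators of $a$ and $b$. A line bundle on $C$ is determined by its degree and its two ages, so
$$L=\varphi^*\mathcal O(1)\cong\mathcal O(-a[0]+b[\infty]).$$
The sections of $L^{w_l}$ are spanned by the $z^m$ with $m\in\mathbb Z$ and $aw_l\le m\le bw_l$. Since $a$ and $b$ are consecutive, $m$ must be an endpoint of this interval. Thus
$$\varphi(z)=\big[\alpha_lz^{aw_l}+\beta_lz^{bw_l}\big]_{0\le l\le n},\qquad \alpha\in\mathbb C^{I(a)},\quad\beta\in\mathbb C^{I(b)},$$
where absent coefficients are $0$. We have $\varphi(0)=[\alpha]$ and $\varphi(\infty)=[\beta]$.

The pair $(C,L)$ has no deformations. Its automorphism group is $T=(\mathbb C^*)^2$, which rescales $L$ and $z$. The maps with smooth domain therefore form the open substack $[V/T]$ of $\mathcal K$, where $V$ is the set of $(\alpha,\beta)$ whose sections have no common zero, and
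$$(\lambda,t)\cdot\alpha_l=\lambda^{w_l}t^{aw_l}\alpha_l,\qquad(\lambda,t)\cdot\beta_l=\lambda^{w_l}t^{bw_l}\beta_l .$$

The direct image of $L^{w_l}$ on $\mathbb P^1$ has degree $\lfloor bw_l\rfloor-\lceil aw_l\rceil\ge-1$, so $H^1(C,L^{w_l})=0$. By (3.1), $H^1(C,\varphi^*TX)=0$, and (e) applies on $[V/T]$.

*Step 3: the count.* By Step 1, $Z$ lies in $[V/T]$. There our section consists of the coordinates $\alpha_l$ for $l\ne i$ and $\beta_l$ for $l\ne j$. It is thus transverse, and the invariant is the degree of $Z$.

Since $i\ne j$, the remaining sections $\alpha_iz^{aw_i}$ and $\beta_jz^{bw_j}$ are different components of $\varphi$. They have no common zero exactly when $\alpha_i\beta_j\neq0$. So $Z=[(\mathbb C^*)^2/T]$, which is a single point with automorphism group of order
$$\det\begin{pmatrix}w_i&aw_i\\w_j&bw_j\end{pmatrix}=d\,w_iw_j .\qquad∎$$

### 4.3. Multiplication by the hyperplane class

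**Theorem 4.3.** *For every $k\in\mathbb Z$,*
$$h\star\eta_k=\begin{cases}\eta_{k+1}&\text{if }s(k+1)=s(k),\\ \eta_{k+1}/\Pi(s(k))&\text{otherwise.}\end{cases}$$

*Proof.* Put $a=s(k)$, $b=s(k+1)$ and $d=b-a$. By Lemma 4.1, $h\star\eta_k=c\,\eta_{k+1}$ for some $c$, and only the degree $d$ contributes. If $d=0$, then $c=1$ by (c). Otherwise $a<b$ are consecutive, $\eta_k=h^{\delta(a)-1}1_a$ and $\eta_{k+1}=1_b$.

Suppose first that there are distinct $i\in I(a)$ and $j\in I(b)$. By (3.2), (d) and Proposition 4.2,
$$\frac{c\,\Pi(a)}{w_iw_j}=\big\langle h\star[P_i]_a,[P_j]_{-b}\big\rangle=d\cdot\frac1{d\,w_iw_j}.$$
Hence $c=1/\Pi(a)$.

The remaining case is $I(a)=I(b)=\{i\}$, so that $\eta_k=1_a$ and $\Pi(a)=w_i$. Here $d$ is a positive multiple of $1/w_i$, and $d\le1/w_l$ for every $l$. So $d=1/w_i$ and $w_i$ is the largest weight. No other weight equals $w_i$, since its index would lie in $I(a)$.

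It follows that $-d<0$ are consecutive, that $I(-d)=\{i\}$, and that $\eta_{-1}=1_{-d}$. As $I(0)$ has at least two elements, the case already treated gives
$$h\star1_{-d}=1_0/w_i .$$

By Lemma 4.1, $1_{-d}\star1_b=\eta_{-1}\star\eta_{k+1}$ is a multiple of $1_a$, and only the degree $a+d-b=0$ contributes. The sectors $X_{-d}$, $X_b$, $X_{-a}$ are all the point $P_i$. Their ages add up to $\sigma(-1)+\sigma(k+1)+n-\sigma(k)=n$, so the virtual dimension is $0$ and the bundle in (c) has rank $0$. Thus
$$\langle1_{-d},1_b,1_{-a}\rangle_0=1/w_i=\langle1_a,1_{-a}\rangle,$$
which means $1_{-d}\star1_b=1_a$. By associativity, $h\star1_a=(h\star1_{-d})\star1_b=1_b/w_i$. ∎

Pairing with $h^{\delta(b)-1}1_{-b}$, for $a<b$, gives the value $1/(\Pi(a)\Pi(b))$ conjectured in [M1, §5.3].

**Corollary 4.4.** *For $k\ge0$ we have $\eta_k=w^{r(s(k))}\,h^{\star k}$. In particular $h$ generates the quantum ring, and $h^{\star\mu}=w^{-w}1_0$.*

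*Proof.* Use induction on $k$, Theorem 4.3 and (2.1). For $k=\mu$, note that $r(1)=w$. ∎

## 5. The Frobenius structure of the Laurent polynomial $f$

### 5.1. The Jacobian ring

Let $\kappa=\gcd(w_i)$. The variety $U$ has $\kappa$ components, each a translate of the torus with character lattice $\mathbb Z^{n+1}/\mathbb Z(w/\kappa)$. As in [M1], all constructions are made on each component and then summed.

On each component, the Newton polytope of $f$ is the simplex whose vertices are the images of the standard basis vectors. These vertices satisfy only one linear relation, with the positive coefficients $w_i$. So $f$ is convenient and nondegenerate.

To find the Newton degree of $u^v$, subtract $\min_i(v_i/w_i)\,w$ from $v$. The result has nonnegative coordinates, one of them zero, so the degree is the sum of these coordinates, namely $\nu(v)$. Hence $\mathcal N_\beta\mathcal O(U)$ is spanned by the $u^v$ with $\nu(v)\le\beta$. This also holds for $\kappa>1$, because the idempotents of $\mathcal O(U)$ are polynomials in $u^{w/\kappa}$, and $\nu(v+w/\kappa)=\nu(v)$.

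**Proposition 5.1.**

1. *We have $J=\mathbb C[x]/(x^\mu-w^{-w})$, with $u_i=w_ix$ and $f=\mu x$.*
2. *The space $\mathcal N_\beta J$ is spanned by the $x^k$ with $0\le k<\mu$ and $\sigma(k)\le\beta$.*
3. *For $0\le k<\mu$, the number $g(x^k,1)$ is $1/\Pi(0)$ if $k=n$, and $0$ otherwise.*

*Proof.* (1) The vector fields $w_i^{-1}u_i\partial_{u_i}-w_0^{-1}u_0\partial_{u_0}$, for $1\le i\le n$, form a frame of $TU$. So the Jacobian ideal is generated by the $u_i/w_i-u_0/w_0$. The equation of $U$ becomes $w^wx^\mu=1$.

(2) The class of $u^v$ is $w^vx^{|v|}$. Apply Lemma 2.1 and the periodicity of $\sigma$.

(3) In the local coordinates $\xi_i=\log u_i$, $1\le i\le n$, we have $\omega_0=\pm w_0^{-1}d\xi_1\wedge\dots\wedge d\xi_n$. At a critical point, the Hessian of $f$ is
$$x\big(\operatorname{diag}(w_1,\dots,w_n)+(w_iw_j/w_0)_{i,j}\big),$$
with determinant $\mu x^n\Pi(0)/w_0^2$. The residue pairing is therefore
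$$g(x^k,1)=\sum_{x^\mu=w^{-w}}\frac{x^{k-n}}{\mu\,\Pi(0)} .$$
Since $|k-n|<\mu$, the sum vanishes unless $k=n$, when it is $1/\Pi(0)$. ∎

Each component contributes $1/(\kappa w_n)$ to $g(u_0\cdots u_{n-1},1)$, so $g$ has the normalization chosen in [M1, §6.1].

### 5.2. The initial conditions

We recall the definition and general properties of the canonical Frobenius structure from [DS1, §§3–4 and Appendix B]. Summaries are given at the start of [DS2, §5] and in [Do, §3.3].

The Gauss–Manin system is
$$G=\Omega^n(U)[\theta^{\pm1}]\big/(\theta d-df\wedge)\,\Omega^{n-1}(U)[\theta^{\pm1}],$$
with $\theta^2\partial_\theta[\omega]=[f\omega]$ for $\omega\in\Omega^n(U)$. The Brieskorn lattice $G_0$ is the image of $\Omega^n(U)[\theta]$, and $G_0/\theta G_0=J\omega_0$.

Let $V_\bullet$ be the Malgrange–Kashiwara filtration at $\theta=\infty$. Put $\Psi_\alpha=\operatorname{gr}^V_\alpha G$ and $\Psi=\bigoplus_{0\le\alpha<1}\Psi_\alpha$. Each $\Psi_\alpha$ carries

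- the nilpotent operator $N=\theta\partial_\theta-\alpha$,
- the filtration $F^q$ induced by $\theta^{q-n}G_0$, and
- a shift $W_\bullet$ of the monodromy filtration of $N$.

The maps $\psi\mapsto\theta^{-\alpha-N}\psi$ identify $\Psi$ with the multivalued flat sections of $G$, that is, of the local system $H^n(U,\{\operatorname{Re}(f/\theta)\gg0\};\mathbb C)$. This gives $\Psi$ a real structure, for which $W_\bullet$ is real. Put
$$K^p=\sum_qF^q\cap W_{n+q-p}.$$
M. Saito's opposite filtration is the complex conjugate $\overline{K^\bullet}$. Both $K^\bullet$ and $\overline{K^\bullet}$ are stable under $N$ and compatible with the decomposition $\bigoplus\Psi_\alpha$.

There is a unique logarithmic $\mathbb C[\theta^{-1}]$-lattice $G_\infty\subset G$ whose multiples $\theta^{-p}G_\infty$ induce the filtration $\overline{K^p}$. The space $E=G_0\cap G_\infty$ maps isomorphically onto $J$, and on $E$ we have
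$$\theta\partial_\theta=\theta^{-1}A_0+A_\infty,\qquad A_0,A_\infty\in\operatorname{End}(E). \tag{5.1}$$
The operator $A_\infty$ is semisimple and splits the Newton filtration:
$$\mathcal N_\beta J=\bigoplus_{\alpha\le\beta}\ker(A_\infty-\alpha). \tag{5.2}$$

The canonical Frobenius manifold is the analytic germ built from $E$ and the primitive form $\omega_0$. Its Frobenius algebra at the origin is $(J,g)$, its Euler field there is the class of $f$, and $\mathrm{id}-\nabla\mathfrak E=A_\infty$.

**Proposition 5.2.** *We have $A_\infty x^k=\sigma(k)\,x^k$ for $0\le k<\mu$.*

*Proof.* Let $\zeta=e^{2\pi\sqrt{-1}/\mu}$. The map $(u,\theta)\mapsto(\zeta u,\zeta\theta)$ preserves $U$, $\omega_0$ and $f/\theta$. It therefore induces a $\mathbb C$-linear automorphism $\rho$ of $G$ that commutes with $\theta\partial_\theta$ and preserves every $\theta^qG_0$. Hence $\rho$ preserves $V_\bullet$, $F^\bullet$, $W_\bullet$ and $K^\bullet$.

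Lift the map by $\log\theta\mapsto\log\theta+2\pi\sqrt{-1}/\mu$, and let $\tilde\rho$ be its action on multivalued flat sections. This operator is real, since it comes from homeomorphisms between the pairs $(U,\{\operatorname{Re}(f/\theta)\gg0\})$. Applying it to $\theta^{-\alpha-N}\psi$ shows that
$$\tilde\rho=e^{-2\pi\sqrt{-1}(\alpha+N)/\mu}\,\rho\qquad\text{on }\Psi_\alpha .$$
The exponential factor preserves both $K^\bullet$ and $\overline{K^\bullet}$. So $\tilde\rho$ preserves $K^\bullet$. Being real, it preserves $\overline{K^\bullet}$, and then so does $\rho$.

By uniqueness, $\rho(G_\infty)=G_\infty$, and hence $\rho(E)=E$. By (5.1), $\rho$ commutes with $A_\infty$. On $J$ we have $\rho(x^k)=\zeta^kx^k$, and these $\mu$ eigenvalues are distinct. So each $x^k$ is an eigenvector of $A_\infty$. By (5.2) its eigenvalue is its Newton order, which is $\sigma(k)$ by Proposition 5.1(2). ∎

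## 6. Correspondences

By Corollary 4.4 and Proposition 5.1(1), there is an isomorphism of algebras
$$\Xi:\big(H^{2\star}_{\rm orb}(X,\mathbb C),\star\big)\longrightarrow J,\qquad h\longmapsto x .$$
It sends $\eta_k$ to $w^{r(s(k))}x^k$. Equivalently,
$$\Xi(h^m1_a)=x^m\prod_iu_i^{\lceil aw_i\rceil}.$$
By (3.3) and Proposition 5.1(3), $\langle\gamma,1_0\rangle=g(\Xi\gamma,1)$ for all $\gamma$. Taking $\gamma=\gamma_1\star\gamma_2$ shows that $\Xi$ is an isometry.

### 6.1. Proof of the classical correspondence

By Proposition 5.1(2), $\Xi$ maps the span of the classes of degree at most $\beta$ onto $\mathcal N_\beta J$. By (a), the part of $\star$ coming from curves of degree $d$ lowers the total degree by $\mu d$. The associated graded product is therefore the part with $d=0$, which is the orbifold cup product. The Poincaré pairing is homogeneous of degree $n$, so it is unchanged on passing to the associated graded. Thus $\operatorname{gr}\Xi$ is an isomorphism of graded Frobenius algebras, which proves Theorem 1.1. ∎

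**Example 6.1.** Take $w=(1,2,2,3,3,3)$. Then $2r(\frac23)-r(\frac43)=(0,1,1,0,0,0)$ and $u_1u_2=4x^2$. So $1_{2/3}\cup1_{2/3}=4h^21_{1/3}$. In [M1], where the sector $X_a$ has the label $\{-a\}$, this product is obtained from the obstruction bundle $\mathcal O(2)\oplus\mathcal O(2)$.

### 6.2. Proof of the quantum correspondence

The map $\Xi$ identifies the two Frobenius algebras at the origin. It sends the Euler vector $\mu h$ to $\mu x=f$, which generates $J$. By (b), $\mathrm{id}-\nabla\mathfrak E$ multiplies $\eta_k$ by $\sigma(k)$ on the A side. By Proposition 5.2, it multiplies $\Xi(\eta_k)$ by $\sigma(k)$ on the B side.

By Lemma 1.3, the two structures have the same Taylor series in the flat coordinates matched by $\Xi$. The B side is analytic, so the Gromov–Witten potential converges near the origin and the two germs are isomorphic. This proves Theorem 1.2. ∎
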